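\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fw}{\mathfrak w}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cl}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
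\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A spectral decomposition of orbital integrals]
{A spectral decomposition of orbital integrals for $PGL(n,F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of any characteristic. For every $n$
and every regular elliptic conjugacy class of $GL(n,F)$ or $PGL(n,F)$ we write
the orbital integral as an explicit measure on the tempered dual. For a class of
positive depth this measure is a combination of Plancherel measures of Levi
subgroups, and the coefficients are finite sums of values of semisimple
characters. If the class is also minimal, each coefficient reduces to one value
of a discrete series character. For prime $n$ we obtain a closed formula for
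every class. The case $n=2$ is due to Kazhdan.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with ring of integers $\OO$,
uniformizer $\varpi$ and residue field $k$ of cardinality $q$. We make no
assumption on the characteristic of $F$ or of $k$. The valuation $\val$,
$\val(\varpi)=1$, is extended to algebraic extensions and division algebras.
Put $G_j=GL(j,F)$ and $G=G_n$. The center $Z=F^\times$ carries the Haar measure
$dz$ for which $\OO^\times$ has volume $1$.

Let $\HH$ be the algebra of locally constant compactly supported measures on
$G$. A \emph{distribution} is a linear functional on $\HH$, for example the
character $\chi_\pi$ of a representation $\pi$. Normalized parabolic induction,
of representations and of invariant distributions, is written $\times$. On
distributions it is commutative. A \emph{cuspidal representation of rank $j$} is
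an irreducible cuspidal representation $\sigma$ of $G_j$, and $\St_m(\sigma)$ is
the corresponding discrete series representation of $G_{jm}$. For a regular
elliptic $\gamma\in G$ put
$$I_\gamma(f\,dg)=\int_{G/Z}f(g\gamma g^{-1})\,dg/dz .$$
Kazhdan proposed the following for all reductive groups.

\begin{conj}[\cite{K1}]\label{conj}
There is exactly one measure $\mu_\gamma$ on the tempered dual for which
$I_\gamma=\int\chi_\pi\,d\mu_\gamma(\pi)$.
\end{conj}

Here measures are complex and finite on each Bernstein component. The main
theorem of \cite{K1} describes $\mu_\gamma$ for $PGL(2,F)$: apart from the
cuspidal terms, $I_\gamma$ is its Shalika germ expansion, cut off at a depth
determined by $\gamma$. For odd $q$ such a formula goes back to Sally and Shalika
\cite{SS}; see also \cite{HS}. In characteristic zero the existence of
$\mu_\gamma$ for all reductive groups follows from the work of Arthur \cite{Ar}.
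His densities are weighted characters, defined by derivatives of intertwining
operators, and are not evaluated. We know of no published formula for
$\mu_\gamma$ on $PGL(n,F)$ with $n\ge3$.

The goal of this paper is to compute $\mu_\gamma$ for all $n$, $F$ and $\gamma$.
We work with $GL(n,F)$. The measure for $PGL(n,F)$ is obtained by fixing the
central character (Section \ref{s:basic}).

Until Section \ref{s:general} we assume that $\gamma=1+X$ with $d:=\val(X)>0$.
Thus $d\in\frac1n\Z$. Write $d=a/e$ in lowest terms, and let $n(X)$ be $e$ times
the degree over $k$ of the residue of $\varpi^{-a}X^e$. Then $n(X)$ divides $n$.
We call $X$ \emph{minimal} if $n(X)=n$.

We say that two cuspidal representations, possibly of different ranks, lie in the
same \emph{ball} if their simple characters become endo-equivalent after
restriction to Moy--Prasad level $\ge d$. This means that their endo-classes are
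at distance $<d$ for the ultrametric of \cite{BH2}. For example, the cuspidal
representations of depth $<d$ form a ball $C_0$. The endo-class of a ball $C$ has
a degree $n_C$, a ramification index $e_C$ and a residue field of cardinality
$q_C$. All ranks in $C$ are multiples of $n_C$, and we fix a unitary
$\sigma_C\in C$ of rank $n_C$. Put $d_C=e_Cd$, and let $b_C$ be the denominator
of $d_C$.

Let $u_{C,m}$ be the integral of $\chi_\pi$ against the Plancherel measure of
$G_{mn_C}$ (see \cite{W2,AP}) over the tempered $\pi$ whose cuspidal support lies
in $C$. We scale it so that the circle of unitary unramified twists of
$\St_m(\sigma_C)$ has mass $(q_C^m-1)^{-1}$. Put $u_{C,0}=W_{C,0}=1$ and
\begin{align}
W_{C,m}&=\sum_{j=1}^m(-1)^{j-1}q_C^{-j(\lceil d_Cm\rceil-1)}\,
u_{C,j}\times W_{C,m-j},\label{eq:W}\\
Q_{C,m}&=\sum_{j=0}^m(-1)^{j}q_C^{-jd_Cm}\,u_{C,j}\times W_{C,m-j}
\qquad(b_C\mid m).\label{eq:Q}
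\end{align}
We write $\mathbf h_j,\mathbf e_j,\mathbf p_j,\mathbf m_\lambda$ for the
complete, elementary, power sum and monomial symmetric functions. Let $\Phi_C$ be
the homomorphism from symmetric functions to invariant distributions, with the
product $\times$, such that
$$\Phi_C(\mathbf h_j)=q_C^{d_Cm^2/2}\,Q_{C,m},\qquad m=jb_C .$$
Let $\bl$ run over the functions that assign a partition $\lambda(C)$ to each
ball, with $\sum_Cn_Cb_C|\lambda(C)|=n$. Put
$$M_\bl=\prod_C\Phi_C(\mathbf m_{\lambda(C)}).$$
Induction preserves irreducibility of tempered representations, so $M_\bl$ is an
explicit measure on the tempered dual of $G$. Only finitely many $M_\bl$ are
nonzero on a given Bernstein component. In Definition \ref{d:test} we attach to
$\bl$ a semisimple character $\theta_\bl$ of a compact open subgroup $H_\bl$ and
an explicit number $z_\bl>0$. They depend on $\gamma$ only through $d$.

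\begin{thm}\label{A}
For every regular elliptic $\gamma=1+X$ with $\val(X)=d>0$,
$$I_\gamma=\sum_\bl c_\bl(\gamma)M_\bl,\qquad
c_\bl(\gamma)=\frac1{z_\bl}
\sum_{\substack{g\in G/ZH_\bl\\ g^{-1}\gamma g\in H_\bl}}
\ov{\theta_\bl(g^{-1}\gamma g)} .$$
Moreover $c_\bl(\gamma)=0$ unless $n(X)$ divides $n_Cb_Cl$ for every ball $C$ and
every part $l$ of $\lambda(C)$.
\end{thm}

The sum defining $c_\bl(\gamma)$ is finite. It is of the same kind as the
Frobenius formula for a cuspidal character. For minimal $X$ it can be evaluated.

\begin{thm}\label{B}
If $X$ is minimal, then
$$I_\gamma=\sum_C(-1)^{m-1}b_Ce_C\,q^{dnm/2}\;
\ov{\chi_{\St_m(\sigma_C)}(\gamma)}\;\Phi_C(\mathbf p_{m/b_C}),$$
where $C$ runs over the balls with $n_Cb_C\mid n$, and $m=n/n_C$.
\end{thm}

For prime $n$ this takes the form of Kazhdan's theorem. Let $\omega_j$ be the
multiple of the delta distribution on $G_j$ that equals $1$ on the normalized Haar
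measure of a pro-unipotent Iwahori subgroup. The products
$\omega_\mu=\omega_{\mu_1}\times\omega_{\mu_2}\times\cdots$, $|\mu|=n$, are the
unipotent orbital integrals \cite{Ho}, and we push them forward to $PGL(n,F)$.
For a character $\xi$ of $1+\varpi^{\lceil d\rceil}\OO$ consider the non-cuspidal
blocks that are twists of blocks of depth $<d$ by an extension of $\xi$. Let
$\omega_{\mu,\xi}$ be the component of $\omega_\mu$ in these blocks. Define
numbers $\Gamma_\mu(d)$ by
$$e\,q^{dn^2/2}\,\Phi_{C_0}(\mathbf p_{n/e})=
\sum_{|\mu|=n}\Gamma_\mu(d)\,u_{C_0,\mu_1}\times u_{C_0,\mu_2}\times\cdots .$$

\begin{cor}\label{C}
Let $n$ be prime. Every regular elliptic class of $PGL(n,F)$ that has a
topologically unipotent representative in $G$ has one of the form $\gamma=1+X$
with $X$ minimal. For such $\gamma$ we have, on $PGL(n,F)$,
$$I_\gamma=\sum_{\pi\ \mathrm{cuspidal}}\ov{\chi_\pi(\gamma)}\,\chi_\pi
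+\sum_{\xi^n=1}\ov{\xi(\det\gamma)}\sum_{|\mu|=n}\Gamma_\mu(d)\,\omega_{\mu,\xi}.$$
\end{cor}

\begin{rem}
For $n=2$ one finds $\Gamma_{(2)}=-2(q^2-1)$, while $\Gamma_{(1,1)}$ is
$(q^2-1)q^d$ for $d\in\Z$ and $2(q-1)q^{d+1/2}$ otherwise. The principal series
that occur come from the characters whose square is trivial on
$1+\varpi^{\lceil d\rceil}\OO$, as in \cite{SS}. The integer $d(\Omega)$ defined
in \cite[\S2]{K1} equals $2d$. So \cite[Theorem 1.1]{K1} should be read with the
cut-off $\lceil d\rceil$, with the cuspidal coefficients above, and, for even
$q$, with the signs $\xi(\det\gamma)$.
\end{rem}

Theorem \ref{t:general} gives a second formula of the same shape, valid for every
regular elliptic $\gamma$. Proposition \ref{p:prime} evaluates it for prime $n$
on the classes not covered by Corollary \ref{C}. In particular:

\begin{thm}\label{D}
Conjecture \ref{conj} holds for $GL(n,F)$ and $PGL(n,F)$, for all $n$ and $F$.
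\end{thm}

We do not treat other reductive groups. For composite $n$, outside the case of
Theorem \ref{B}, the coefficients remain finite sums that we do not evaluate.

Several steps adapt known ideas. Proposition \ref{p:proj} is modeled on the
Euler--Poincar\'e formulas of \cite{MS,BKV}; related refinements appear in
\cite{BS,MoS,KSV}. Proposition \ref{p:span} is a homogeneity statement in the
spirit of \cite{De,KM} and of DeBacker's appendix to \cite{K1}. Its proof by
induction on Levi subgroups follows \cite{K2}. The use of symmetric functions for
Shalika germs is due to Waldspurger \cite{W1} and Kivinen--Tsai \cite{KT}, whose
results include the germs $\Gamma_\mu(d)$ of tamely ramified elements.

\section{The structure of the group $G$}

Let $G=GL(V)$. A \emph{norm} on $V$ is a function of the form
$x(\sum a_iv_i)=\min(\val(a_i)+x_i)$, where $(v_i)$ is a basis and $x_i\in\R$.
The multiset of the $x_i$ in $\R/\Z$ is the set of \emph{jumps} of $x$. It
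records the dimensions of the pieces of the graded space $\gr_xV$. Norms modulo
constants form the building $\BB$. Put
$$\fg_{x,s}=\{Y\in\End V: x(Yv)\ge x(v)+s\text{ for all }v\},\qquad
\fg_{x,s+}=\bigcup_{s'>s}\fg_{x,s'} .$$
We write $G_{x,s}=1+\fg_{x,s}$ for $s>0$ and $G_{x,s+}=1+\fg_{x,s+}$ for
$s\ge0$. The normalized Haar measure of a compact open subgroup $R$ is $\ch_R$.

\begin{lem}\label{l:jumps}
Suppose that $G_{x,d}$ contains a conjugate of $\gamma=1+X$. Then the jumps of
$x$ are invariant under translation by $d$, and the number of jumps in each coset
of $\frac1e\Z$ is divisible by $n(X)$.
\end{lem}

\begin{proof}
We may assume that $X\in\fg_{x,d}$. The norm $x\circ X-d$ is at least $x$. It has
the same volume as $x$, because $\val\det X=nd$, so it equals $x$. Thus $X$ acts
on $\gr_xV$ as an automorphism of degree $d$. On each graded piece the
characteristic polynomial of $\varpi^{-a}X^e$ is a power of an irreducible
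polynomial of degree $n(X)/e$. Each coset of $\frac1e\Z$ carries $e$ pieces of
equal dimension.
\end{proof}

Let $G_j^d\subset G_j$ be the open and closed set of elements all of whose
eigenvalues $\alpha$ satisfy $\val(\alpha-1)\ge d$. Put $\LL=\frac1{(n+1)!}\Z$.
Fix a rational $\varepsilon>0$, sufficiently small in terms of $n$, and put
$$r=d-\varepsilon .$$
Then $G_{x,r+}\subset G^d_n$ for all $x$. If $x^0$ has its jumps in $\LL$, then
\begin{equation}\label{eq:near}
G_{x^0,r+}=G_{x^0,d},\qquad
G_{x,r+}\subset G_{x^0,d}\quad\text{whenever }|x-x^0|\le n\varepsilon .
\end{equation}
Distances between endo-classes of degree $\le n$ lie in $\frac1{n!}\Z$. So in
ranks $\le n$, the only ones we use, restriction to level $>r$ defines the same
balls as restriction to level $\ge d$.

\section{Basic structure of representations of $G$}\label{s:basic}

We call $f\in\HH$ \emph{cuspidal} if $\chi_\pi(f)=0$ for all properly induced
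$\pi$. For a discrete series representation $\delta$ put
$\delta_z=\delta\otimes z^{\val\circ\det}$, and let $t_\delta$ be the number of
$z$ with $\delta_z\simeq\delta$. The circle $|z|=1$ carries the Haar measure
$|dz|$ of mass $1$. Let $\Delta$ be a central division algebra of dimension $n^2$
over $F$. The following facts hold in every characteristic
\cite{K3,BDK,Le,DKV,Ba}.

\begin{cl}\label{c:basic}
$a)$ The irreducible tempered representations are the products of unitary
discrete series. If all their characters vanish on $f$, then $f\in[\HH,\HH]$.

$b)$ Consider a function on the tempered dual that is supported on finitely many
components and is a Laurent polynomial in the twisting parameters on each. It has
the form $\pi\mapsto\chi_\pi(f)$.

$c)$ Characters are locally integrable. There is a bijection $\delta\mapsto\rho$
from the discrete series to the irreducible representations of $\Delta^\times$
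with $\chi_\delta=(-1)^{n-1}\chi_\rho$ on regular elliptic classes.

$d)$ If $f$ is cuspidal, its non-elliptic regular orbital integrals vanish, and
\begin{equation}\label{eq:disc}
I_\gamma(f)=\sum_\delta\frac n{t_\delta}\int_{|z|=1}
\ov{\chi_{\delta_z}(\gamma)}\,\chi_{\delta_z}(f)\,|dz| ,
\end{equation}
where $\delta$ runs over the unitary discrete series modulo unramified twists.
\end{cl}

Part $b)$ and the Stone--Weierstrass theorem give the uniqueness of $\mu_\gamma$,
on $G$ and on $G/Z$. They also show that \eqref{eq:disc} describes the
restriction of $\mu_\gamma$ to the discrete series.

All our measures have continuous densities on the compact tori that parametrize
the tempered dual. So $\mu_\gamma=\int\mu_{\gamma,\zeta}\,d\zeta$, where $\zeta$
is the central character and $\mu_{\gamma,\zeta}$ is continuous in $\zeta$. The
orbital integral on $G/Z$ of the push-forward of $f$ is
$\int_ZI_{z\gamma}(f)\,dz$. By Fourier inversion on $Z$ its spectral measure is
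$\mu_{\gamma,1}$. It is therefore enough to treat $G$.

For $j\le n$ let $Y_j$ be either $G^d_j$, or the set of elements of $G_j$ all of
whose eigenvalues have a fixed valuation $\nu$.

\begin{lem}\label{l:ind}
For each $j\le n$ let $\mathcal U_j$ be a set of invariant distributions supported
on $Y_j$. Assume that every cuspidal measure supported on $Y_j$ and killed by
$\mathcal U_j$ is killed by all discrete series characters. Let $\HH'$ be a direct
factor of $\HH$ on which the products $\Psi_1\times\dots\times\Psi_l$,
$\Psi_i\in\bigcup_j\mathcal U_j$, span a finite-dimensional space. Then on $\HH'$
every invariant distribution supported on $Y_n$ is a linear combination of these
products.
\end{lem}

\begin{proof}
We have $(\Psi_1\times\Psi_2)(f)=(\Psi_1\otimes\Psi_2)(f^P)$, where $f^P$ is the
constant term along a maximal parabolic subgroup. Taking the constant term
commutes with restriction to the sets $Y_j$. In particular the products are
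supported on these sets.

We show by induction on $j$ that if all products kill a measure $f$ on $G_j$,
then $f1_{Y_j}$ is a sum of commutators. By the induction hypothesis, the tensor
products of products separate the part of the cocenter of $G_i\times G_{j-i}$
supported on $Y_i\times Y_{j-i}$, for $0<i<j$. Hence $f1_{Y_j}$ is cuspidal. By
assumption it is killed by the discrete series, and Claim \ref{c:basic} $a)$
applies.

So an invariant distribution supported on $Y_n$ vanishes on the common kernel of
the products in $\HH'$.
\end{proof}

\section{Semisimple characters}

By a \emph{family} we mean an element $\beta$ generating a product of fields
$E=\prod E_i$, together with a semisimple character of level $r$ attached to
$\beta$ and all its transfers \cite{BK1,BK3,St,Sk}. The null stratum is allowed.

For a finite $E$-module $V$ put $A=\End_FV$, $B=\End_EV$, $G=GL_F(V)$ and
$G'=B^\times$. Let $\BB'\subset\BB$ be the set of direct sums of translates of the
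norms $\val$ on the $E_i$, for all decompositions of $V$ into such lines. Put
$\fb_{x,s}=B\cap\fg_{x,s}$ and $G'_{x,s}=G'\cap G_{x,s}$. The family gives, for
$x\in\BB'$ and equivariantly under $G'$, groups
$$H_x=1+\fh_x\subset G_{x,r+},\qquad H_x\subset\Omega_x=1+\fw_x\subset G_{x,0+},$$
and a character $\theta_x$ of $H_x$. Suppose that $x$ is a lattice sequence
$\Lambda$ and that $m$ is the integer part of $r$ times its period. Then, in the
notation of \cite{St}, $H_x=H^{m+1}(\beta,\Lambda)$,
$\theta_x\in\mathcal C(\Lambda,m,\beta)$ and
$\fw_x=\fb_{x,0+}+\mathfrak m_m(\beta,\Lambda)$. Let $\psi$ be the additive
character used in these constructions. We need the following known facts, which
hold in every residual characteristic.

\begin{cl}\label{c:ss}
$a)$ The lattices $\fh_x$ and $\fw_x$ are $\fb_{x,0}$-bimodules. They meet $B$ in
$\fb_{x,r+}$ and $\fb_{x,0+}$ respectively. Their images in $A/B$ are dual to
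each other for the symplectic pairing $\psi(\tr\beta[Y,Y'])$.

$b)$ Let $V=\bigoplus V_j$ be a decomposition into $E$-submodules that splits $x$.
Let $L$ be the corresponding Levi subgroup, and $LU$, $LU^-$ opposite parabolic
subgroups. Then $H_x$ and $\Omega_x$ have Iwahori decompositions, and their
intersections with $L$ are the products of the groups attached to the $x|V_j$.
The character $\theta_x$ is trivial on $H_x\cap U$ and $H_x\cap U^-$, and equals
$\bigotimes\theta_{x|V_j}$ on $H_x\cap L$.

$c)$ On an apartment of $\BB'$ we have $\fh_x=\sum_jB_j\cap\fg_{x,r_j+}$. The
$B_j$ are the centralizers of $\beta$ and of its successive approximations, chosen
diagonal with respect to the apartment. The $B_j$ and the rational numbers
$r_j\ge r$ do not depend on $x$.

$d)$ The group $\Omega_x$ normalizes $H_x$ and $\theta_x$. For $x,y\in\BB'$ the
characters $\theta_x$ and ${}^g\theta_y$ agree on their common domain if and only
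if $g\in\Omega_xG'\Omega_y$.

$e)$ If $E$ is a field, the endo-class of the family is a ball $C$, and $E$ has
the invariants $n_C,e_C,q_C$. Two such families with the same ball have conjugate
characters on a given lattice chain. In general the factors $E_i$ define distinct
balls $C_i$. A cuspidal representation of $G$ contains some $\theta_x$ if and
only if $V$ is a vector space over one $E_i$ and the representation lies in $C_i$.

$f)$ Every irreducible representation contains a character of some family.
\end{cl}

Part $a)$ restates the exact sequence \cite[(3.1.16)]{BK1},
\cite[Lemma 3.17]{St}. For $b)$ and $c)$ see \cite[\S3]{St} and \cite[\S7]{Da}.
Part $d)$ is the intertwining formula for transfers, \cite[Theorem 3.22]{St} and
\cite[\S5]{Sk}. Part $e)$ combines \cite[\S8]{BH1} and
\cite[Theorems 1.11, 1.12]{BSS} with the matching theorem of \cite[\S5]{Sk}.
Part $f)$ follows from \cite[Proposition 7.5]{Da} by restriction to level $r$.

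Subdivide $\BB$ by the walls $x_i-x_j\in\frac1{N_0}\Z$, with $N_0$ sufficiently
divisible. Then $\BB'$ is a subcomplex, and $G_{x,r+}$, $H_x$, $\Omega_x$,
$\theta_x$ depend only on the open cell containing $x$. This defines them at
irrational points too.

\begin{lem}\label{l:convex}
Let $x,y\in\BB'$. If $z\in\BB'$ is close enough to $y$, then $H_y\subset H_z$ and
$\theta_z$ extends $\theta_y$. If moreover $z\in[x,y]$, then
$H_z=H_y(H_z\cap H_x)$.
\end{lem}

\begin{proof}
The first assertion follows from $c)$ and $d)$. For the second, take an apartment
containing $x$ and $y$, and the parabolic subgroup $LU$ defined by the direction
of the segment. By $c)$, as $z$ moves from $x$ to $y$, the group $H_z\cap L$ is
constant, $H_z\cap U$ increases and $H_z\cap U^-$ decreases. Now use $b)$.
\end{proof}

For a character $\theta$ of a compact open subgroup $H$ put
$e_\theta=\bar\theta\ch_H$. Define
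$$D_x=[\Omega_x:G'_{x,0+}H_x]^{1/2},\qquad \phi_x=D_x^{-1}e_{\theta_x}\in\HH .$$
By $a)$, $D_x^2$ is the index of the image of $\fh_x$ in the image of $\fw_x$ in
$A/B$.

\section{Induced representations}

We fix a family, an $E$-module $V$ and $x\in\BB'$.

\begin{lem}\label{l:sub}
Let $V_1\subset V$ be an $F$-subspace, $P$ its stabilizer and $U$ the unipotent
radical of $P$. If $\theta_x$ is trivial on $H_x\cap U$, then $V_1$ is the image
of an $E$-submodule under an element of $\Omega_x$.
\end{lem}

\begin{proof}
Choose an irreducible representation $\tau$ of $P/U$ and a vector $w\ne0$ on which
$H_x\cap P$ acts by $\theta_x$. After an unramified twist, $\pi=\Ind_P^G\tau$ is
irreducible. Let $v\in\pi$ be the function supported on $PH_x$ with
$v(h)=\theta_x(h)w$ for $h\in H_x$. It is a $\theta_x$-eigenvector.

Choose a complement $V_2$ to $V_1$, and let $y\in G$ act by $\varpi$ on $V_1$ and
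by $1$ on $V_2$. Let $U_0\subset U^-$ be a small lattice, and let $\check w$ be a
smooth functional with $\check w(w)\neq0$. The functional
$\ell(v')=\int_{U_0}\check w(v'(u))\,du$ on $\pi$ is smooth. Since
$y^{-j}U_0y^j\subset U_0$, we have $\ell(\pi(y^j)v)\ne0$ for all $j\ge0$.

The contragredient of $\pi$ is irreducible and contains $\theta_x^{-1}$. So $\ell$
is a finite sum of translates of $\theta_x^{-1}$-eigenvectors. Hence there is
$g\in G$ such that $y^{-j}g$ intertwines $\theta_x$ for infinitely many $j\geq 0$.
By Claim \ref{c:ss} $d)$ these $\varpi^jy^{-j}g$ lie in the closed set
$\Omega_xB\Omega_x$. They converge to $pg$, where $p$ is the projection onto
$V_1$. So $pg=sbs'$ with $b\in B$ and $s,s'\in\Omega_x$, and $V_1=s(bV)$.
\end{proof}

\begin{prop}\label{p:mackey}
Let $\Psi_1,\Psi_2$ be characters, or integrals of characters, of $G_{n_1}$ and
$G_{n_2}$, where $n_1+n_2=\dim_FV$. Then
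$$(\Psi_1\times\Psi_2)(\phi_x)=
\sum_{V_1}\Psi_1(\phi_{x|V_1})\,\Psi_2(\phi_{x|V/V_1}),$$
where $V_1$ runs over the $G'_{x,r+}$-orbits of $E$-submodules of $F$-dimension
$n_1$.
\end{prop}

\begin{proof}
Let $\Psi_i=\chi_{\tau_i}$. The $\theta_x$-eigenspace of $\tau_1\times\tau_2$ is a
direct sum over the $H_x$-orbits of subspaces of dimension $n_1$. By Lemma
\ref{l:sub}, only the $\Omega_x$-orbits of $E$-submodules $V_1$ contribute. Two
$E$-submodules in one $\Omega_x$-orbit have the same image in $\gr_xV$, so they
lie in one $G'_{x,0+}$-orbit.

Given $V_1$, choose an $E$-complement $V_2$ such that $V_1\oplus V_2$ splits $x$.
By Claim \ref{c:ss} $b)$, the orbit $\Omega_xV_1$ consists of
$[\Omega_x\cap U^-:H_x\cap U^-]$ orbits of $H_x$. Each of them contributes the
tensor product of the $\theta_{x|V_i}$-eigenspaces of the $\tau_i$. We have
$$[\Omega_x\cap U^{\pm}:H_x\cap U^{\pm}]
=[G'_{x,0+}\cap U^{\pm}:G'_{x,r+}\cap U^{\pm}]\,D^{\pm},$$
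where $U^+=U$ and $D^{\pm}$ is the index of the image of $\fh_x$ in that of
$\fw_x$ in the corresponding off-diagonal block of $A/B$. The two blocks are dual
to each other, so $D^+=D^-$ by Claim \ref{c:ss} $a)$. Therefore
$D^-=D_x/(D_{x|V_1}D_{x|V_2})$. Finally,
$[G'_{x,0+}\cap U^-:G'_{x,r+}\cap U^-]$ is the number of $G'_{x,r+}$-orbits in
$G'_{x,0+}V_1$.
\end{proof}

\section{Categories of representations}

A \emph{type} is a function $\cc=(m_C)$ from balls to $\Z_{\ge0}$ with
$\sum m_Cn_C=n$. (This is a numerical datum, not a type in the sense of
\cite{BK2}.) A Bernstein block has type $\cc$ if, for each $C$, the members of its
cuspidal support that lie in $C$ have total rank $m_Cn_C$. This gives a
decomposition $\HH=\bigoplus_\cc\HH_\cc$. The type of a family and an $E$-module
$V=\bigoplus V^i$ is defined by $m_{C_i}=\dim_{E_i}V^i$.

\begin{prop}\label{p:proj}
Let $\cc$ be the type of a family and an $E$-module $V$.

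$a)$ A representation is generated by its $\theta_x$-eigenvectors, $x\in\BB'$, if
and only if it lies in the blocks of type $\cc$. There are finitely many such
blocks. In particular $\phi_x\in\HH_\cc$.

$b)$ The component in $\HH_\cc$ of the delta distribution is supported on
$G_n^d$.

$c)$ Every type arises from a family.
\end{prop}

\begin{proof}
For $y\in\BB$ let $\mathcal X_y$ be the set of characters ${}^g\theta_{y'}$ with
$y'\in\BB'$ and $gy'=y$. It is finite, possibly empty, and stable under
$G_{y,r+}$. Let $e_y$ be the sum of the central idempotents of the irreducible
representations of $G_{y,r+}$ that contain a member of $\mathcal X_y$. It depends
only on the cell of $y$. We have $e_y=a_y\sum_{\theta\in\mathcal X_y}e_\theta$
for some measure $a_y$ on $G_{y,r+}$. In any representation $\pi$, the image of
$e_y$ is the sum of the eigenspaces of the members of $\mathcal X_y$.

Let $v\in\pi$ be a $\theta_x$-eigenvector. We claim that
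\begin{equation}\label{eq:left}
e_yv=e_zv\quad\text{if }y\ne x\text{ and }z\in[x,y)\text{ is close to }y .
\end{equation}
The sets $g\BB'$ are closed subcomplexes. So by Lemma \ref{l:convex} each member
of $\mathcal X_z$ extends a member of $\mathcal X_y$, and $e_z\pi\subset e_y\pi$.
As these idempotents are self-adjoint, $e_ze_y=e_z$.

Next let $\theta\in\mathcal X_y$ satisfy $e_\theta v\ne0$. Then $\theta$ and
$\theta_x$ agree on their common domain. By Claim \ref{c:ss} $d)$,
$\theta={}^s\theta_{y'}$ with $s\in\Omega_x$, $y'\in\BB'$ and $sy'=y$. The element
$s$ fixes $x$ and $\theta_x$. So $z'=s^{-1}z$ lies on $[x,y']\subset\BB'$, and
Lemma \ref{l:convex} gives $e_{\theta_{y'}}s^{-1}v=e_{\theta_{z'}}s^{-1}v$. Thus
$e_\theta v\in e_z\pi$. The space $e_z\pi$ is stable under
$G_{y,r+}\subset G_{z,r+}$, so $e_yv\in e_z\pi$. Hence $e_yv=e_ze_yv=e_zv$, which
is \eqref{eq:left}.

For a finite convex subcomplex $\Sigma\subset\BB$ put
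$$h_\Sigma=\sum_{\varsigma\subset\Sigma}(-1)^{\dim\varsigma}e_\varsigma ,$$
the sum being over open cells. We claim that $h_\Sigma v=v$ if $x\in\Sigma$. The
vector $h_\Sigma v$ is the integral of $y\mapsto e_yv$ over $\Sigma$ with respect
to the compactly supported Euler characteristic. Cover $\Sigma$ by apartments
$\mathcal A_1,\dots,\mathcal A_l$ through $x$. The set
$$(\Sigma\cap\mathcal A_i)\setminus
(\{x\}\cup\mathcal A_1\cup\dots\cup\mathcal A_{i-1})$$
meets each ray from $x$ in $\mathcal A_i$ in an interval $(y_0,y_1]$, possibly
empty. By \eqref{eq:left}, this interval is a disjoint union of intervals of the
same kind on which $e_yv$ is constant. Such intervals have Euler characteristic
$0$. By Fubini's theorem for semialgebraic sets only the point $x$ contributes,
and $h_\Sigma v=e_xv=v$. The same holds for conjugates of $\theta_x$.

Now suppose that $\pi$ is generated by $\theta_x$-eigenvectors, $x\in\BB'$. Then
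every $w\in\pi$ satisfies $w=h_\Sigma w$ for large $\Sigma$. So every
subrepresentation of $\pi$ is generated by eigenvectors too. Up to conjugacy there
are finitely many $\theta_x$, and we may conjugate their domains into
$GL(n,\OO)$. Our category is then the one attached to a single idempotent, and it
is closed under subquotients. By \cite[(3.6)]{BK2} it is a finite product of
blocks. The block of $\sigma_1\times\dots\times\sigma_l$, with $\sigma_i$
cuspidal, occurs if and only if this product contains some $\theta_x$. By
Proposition \ref{p:mackey} and Claim \ref{c:ss} $e)$, this happens if and only if
the block has type $\cc$. This proves $a)$, and $c)$ follows from Claim
\ref{c:ss} $f)$.

Let $f\in\HH$ have component $f_\cc$. Since $h_\Sigma\in\HH_\cc$, we have
$f_\cc=h_\Sigma*f$ for large $\Sigma$. As $h_\Sigma$ is supported on $G^d_n$,
which is stable under inversion, the density of $f_\cc$ at $1$ depends only on
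$f|G_n^d$. This proves $b)$.
\end{proof}

\begin{lem}\label{l:div}
Let $\delta,\delta'$ be discrete series representations of $G$ whose cuspidal
supports lie in the same ball. Let $\rho,\rho'$ be the corresponding
representations of $\Delta^\times$. Then
$\chi_\rho/\dim\rho=\chi_{\rho'}/\dim\rho'$ on the normal subgroup
$U_\Delta=\{g:\val(g-1)\ge d\}$.
\end{lem}

\begin{proof}
The Jacquet--Langlands correspondence preserves endo-classes \cite{Do}, and
transfer commutes with restriction to a deeper level. So the simple characters of
$\rho$ and $\rho'$, restricted to level $\ge d$, are endo-equivalent. They
therefore intertwine in $\Delta^\times$ \cite[Theorem 1.11]{BSS}. By Clifford
theory it is enough to show that a simple character $\theta$ of
$H^{m+1}(\beta)\subset U^{m+1}=U_\Delta$ lies in only one irreducible
representation of $U_\Delta$.

We use the standard properties of simple characters \cite[\S3.3]{Se}. There is
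nothing to prove if $H^{m+1}(\beta)=U_\Delta$. Otherwise let $-l$ be the critical
exponent of $\beta$. If $m\ge\lfloor l/2\rfloor$, then $\theta$ is the product of
a simple character for the next approximation of $\beta$ and a character of
$U_\Delta$, and we conclude by induction. If $m<\lfloor l/2\rfloor$, the
intertwining of $\theta$ in $U_\Delta$ is $J^{m+1}(\beta)$, and the commutator
form on $J^{m+1}(\beta)/H^{m+1}(\beta)$ is nondegenerate. The unique irreducible
representation of $J^{m+1}(\beta)$ over $\theta$ then induces irreducibly to
$U_\Delta$.
\end{proof}

For a function $\bmu$ from balls to partitions put
$u_\bmu=\prod_C\prod_iu_{C,\mu(C)_i}$. We say that $\bmu$ has type $\cc$ if
$|\mu(C)|=m_C$ for all $C$.

\begin{prop}\label{p:span}
On $\HH_\cc$ every invariant distribution supported on $G_n^d$ is a linear
combination of the $u_\bmu$ with $\bmu$ of type $\cc$.
\end{prop}

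\begin{proof}
We apply Lemma \ref{l:ind} with $\mathcal U_j=\{u_{C,m}:mn_C=j\}$. By the
Plancherel formula and Proposition \ref{p:proj} $b)$, both in rank $j$, these
distributions are supported on $G_j^d$. Let $f$ be cuspidal and supported on
$G^d_j$. By the Weyl integration formula, Claim \ref{c:basic} and Lemma
\ref{l:div}, there is a constant $c_C$ such that $\chi_\delta(f)=c_C\dim\rho$ for
all discrete series $\delta$ with cuspidal support in $C$. So $u_{C,m}(f)$ is a
positive multiple of $c_C$. If it vanishes, then so do all these $\chi_\delta(f)$.
Finally, $u_\bmu$ vanishes on $\HH_\cc$ unless $\bmu$ has type $\cc$.
\end{proof}

\section{The Plancherel formula}

In this section we fix a ball $C$ and a family for which $E$ is a field with ball
$C$. Let $\dim_EV=m$, and let $I'$ be a pro-unipotent Iwahori subgroup of
$G'=GL(m,E)$.

\begin{lem}\label{l:norm}
For all $x\in\BB'$ we have $u_{C,m}(\phi_x)=\vol(I')/\vol(G'_{x,r+})$.
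\end{lem}

\begin{proof}
Take the Haar measures on $G$ and $G'$ that come from additive measures on $A$ and
$B$ whose quotient is self-dual on $A/B$. By Claim \ref{c:ss} $a)$,
\begin{equation}\label{eq:vol}
\vol(H_x)=D_x^{-1}\vol(G'_{x,r+}).
\end{equation}
So the density of $\phi_x$ at $1$ is $1/\vol(G'_{x,r+})$. By Proposition
\ref{p:proj} $a)$, this is the integral of $\chi_\pi(\phi_x)$ against the
Plancherel measure over the $\pi$ with cuspidal support in $C$. It remains to show
that the circle of twists of $\St_m(\sigma_C)$ has Plancherel mass
$1/((q_C^m-1)\vol(I'))$.

By Claim \ref{c:ss} $d)$, $\Omega_x$ is the stabilizer of $\theta_x$ in
$G_{x,0+}$. So by Claim \ref{c:ss} $e)$ the assertion does not depend on the
family. We may thus assume that the family is the restriction to level $r$ of the
simple character of $\sigma_C$. Formula \eqref{eq:vol} also holds at level $0$,
with the same measures. Apply it there to the barycenter of an alcove of $\BB'$.
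In the notation of \cite{BK1} it gives $\vol(J^1)=D\vol(I')$, where
$D=[J^1:H^1]^{1/2}$.

The simple type $(J,\tau)$ of the block of $\St_m(\sigma_C)$ has $\dim\tau=D$ and
$[J:J^1]=(q_C-1)^m$. Its Hecke algebra is the Iwahori--Hecke algebra of
$GL(m,E)$, and the Plancherel measures correspond up to the factor
$\dim\tau/\vol(J)$; see \cite[\S7.7]{BK1} and \cite{BHK}. For $GL(m,E)$, with
Iwahori subgroup of volume $1$, the Steinberg circle has mass
$(q_C-1)^m/(q_C^m-1)$. This is the inverse of the Poincar\'e series of the affine
Weyl group at $q_C^{-1}$. The lemma follows.
\end{proof}

For the rest of the section we drop $C$ from the notation, and write $q,d,b,r$ for
$q_C,d_C,b_C,e_Cr$. A point $x\in\BB'$ is described by its jumps as a norm over
$E$, multiplied by $e_C$. They form a \emph{configuration} $S$ of $m$ points in
$\R/\Z$. For a polynomial $\Psi$ in the $u_j$ put $\Psi(S)=\Psi(\phi_x)$. By Lemma
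\ref{l:norm} and Proposition \ref{p:mackey} this depends only on the group
$G'_{x,r+}$.

Call $S$ \emph{generic} if no two of its points differ by $0$ or $r$. For
$T\subset S$ and $y\in\R$ let $N_y(T)$ be the number of lifts of points of $T$ to
the interval $(y,y+r]$. Let $S$ be generic. In the matrix entry that maps the line
$y\in S$ to the line $y'\in S$, the index of $\fb_{x,r+}$ in $\fb_{x,0+}$ is
$q^{N_y(\{y'\})}$. The $G'_{x,0+}$-orbits of subspaces correspond to the subsets
of $S$. Hence
\begin{equation}\label{eq:conf}
\begin{gathered}
u_m(S)=\prod_{y\in S}q^{N_y(S)},\\
(\Psi_1\times\Psi_2)(S)=\sum_{T\subset S}\Psi_1(T)\,\Psi_2(S\setminus T)
\prod_{y\in T}q^{N_y(S\setminus T)},
\end{gathered}
\end{equation}
where $|T|$ is the degree of $\Psi_1$. Call $S$ \emph{balanced} if $dm\in\Z$ and
$N_y(S)\le dm$ for all $y\in\R$.

\begin{lem}\label{l:WQ}
Let $S$ be generic.

$a)$ $W_m(S)=1$.

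$b)$ If $b\mid m$, then $Q_m(S)=\prod_{y\in S}(1-q^{N_y(S)-dm})$.

$c)$ If $S$ is not balanced, the image of $\Phi$ vanishes at $S$.

$d)$ Suppose that $S$ is balanced and lies within $O(\varepsilon)$ of a
configuration $S^0$ with points in $\LL$. Then $S^0$ is invariant under
translation by $d$.
\end{lem}

\begin{proof}
The periodic function $y\mapsto N_y(S)$ has mean $rm\notin\Z$. It changes by steps
of $1$, and it steps down exactly at the points of $S$. So the numbers $N_y(S)$,
$y\in S$, include all integers from $\lfloor rm\rfloor=\lceil dm\rceil-1$ to
$\max_yN_y(S)-1$, and this range is not empty.

Assume $a)$ for fewer points. By \eqref{eq:conf}, for $j\geq1$ the number
$(u_j\times W_{m-j})(S)$ is the $j$-th elementary symmetric function of the
$q^{N_y(S)}$, $y\in S$. Then \eqref{eq:W} gives
$$W_m(S)=1-\prod_{y\in S}\bigl(1-q^{N_y(S)-\lfloor rm\rfloor}\bigr)=1 ,$$
and \eqref{eq:Q} gives $b)$. If $S$ is not balanced, one factor in $b)$ vanishes.
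A disjoint union of balanced configurations is balanced, so $c)$ follows from
\eqref{eq:conf}.

For $d)$ list the lifts of $S$ in increasing order, with $y_{i+m}=y_i+1$. Since
$S$ is balanced, $y_{i+dm}-y_i\ge r$ for all $i$. These differences have mean $d$,
so each is $d+O(\varepsilon)$. The corresponding differences in $S^0$ lie in $\LL$
and therefore equal $d$.
\end{proof}

Let $s_1,s_2,\dots$ be distinct numbers of the form $e_Ci/(n+1)!$, $1\le i\le n$.
They are distinct modulo $\frac1b\Z$, because $be_C$ divides $n!$. For a partition
$\lambda$ of $m/b$ let $S_\lambda$ be the configuration with $\lambda_i$ points at
each element of $(s_i+\frac1b\Z)/\Z$. Put $[l]_q=\prod_{i=1}^l(1-q^{-i})$.

\begin{lem}\label{l:dual}
For partitions $\lambda,\lambda'$ of $m/b$ we have
$$\Phi(\mathbf m_{\lambda'})(S_\lambda)=
\delta_{\lambda\lambda'}\;q^{dm^2/2}\prod_i[\lambda_i]_q^{\,b}.$$
\end{lem}

\begin{proof}
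Move the points of $S_\lambda$ by much less than $\varepsilon$ to get a generic
configuration $S$. This does not change $G'_{x,r+}$. Call a set of points that
coincided a \emph{cluster}. By Lemma \ref{l:WQ} $d)$, a balanced subset
$T\subset S$ has, for each $i$, the same number of points in the $b$ clusters over
$s_i+\frac1b\Z$. For any $T$ with this property and any $y\in S$,
$$N_y(T)=d|T|-\#\{y'\in T: y'\text{ is in the cluster of }y\text{ and }y'\le y\}.$$
So $Q_{|T|}(T)$ is the product over the clusters of $[l]_q$, where $l$ is the
number of points of $T$ in the cluster.

Now compute $(Q_{m_1}\times\dots\times Q_{m_s})(S)$ from \eqref{eq:conf}, as a sum
over decompositions $S=T_1\sqcup\dots\sqcup T_s$. Fix the numbers $l_{ij}$ of
points of $T_j$ in a cluster over $s_i+\frac1b\Z$. The powers of $q$ give
$q^{d\sum_{j<j'}m_jm_{j'}}$, times $q^{-1}$ for each inversion inside a cluster.
Summing over the distributions of one cluster gives the multinomial coefficient
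$[\lambda_i]_q/\prod_j[l_{ij}]_q$. Its denominator cancels against the factors
$Q_{m_j}(T_j)$. Therefore, with $\kappa_j=m_j/b$,
$$\Phi(\mathbf h_{\kappa_1}\cdots\mathbf h_{\kappa_s})(S)
=q^{dm^2/2}\prod_i[\lambda_i]_q^{\,b}\cdot\#\{(l_{ij})\},$$
where $(l_{ij})$ runs over the non-negative integer matrices with row sums
$\lambda$ and column sums $\kappa$. Their number is the coefficient of
$\mathbf m_\lambda$ in $\mathbf h_{\kappa_1}\cdots\mathbf h_{\kappa_s}$. The lemma
follows by linearity.
\end{proof}

For a partition $\mu$ of $m$ consider the configurations made of \emph{chains}:
the $i$-th chain starts at $s_i$ and has $\mu_i$ points, and each gap between
consecutive points is $r+\eta$ or $r-\eta$. Here $\eta>0$ is much smaller than
$\varepsilon$. These configurations are generic. Let $\operatorname{sgn}S$ be the
product of the chosen signs, and put
$$F_\mu(\Psi)=\sum_S\operatorname{sgn}S\cdot\Psi(S)/u_m(S).$$

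\begin{lem}\label{l:tri}
$F_\mu(u_{\kappa_1}\times\dots\times u_{\kappa_s})\ne0$ if and only if the
partition $\kappa$ is dominated by the transpose of $\mu$.
\end{lem}

\begin{proof}
By \eqref{eq:conf},
$$\frac{(u_{\kappa_1}\times\dots\times u_{\kappa_s})(S)}{u_m(S)}
=\sum_{(T_j)}\ \prod_{j<j'}\ \prod_{y\in T_{j'}}q^{-N_y(T_j)},$$
where $S=\bigsqcup T_j$ and $|T_j|=\kappa_j$. Let $y,y'$ be consecutive points of
a chain. Changing their gap from $r+\eta$ to $r-\eta$ increases $N_y(\{y'\})$ by
$1$ and changes no other such number. So a term is multiplied by $q^{-1}$ if $y'$
lies in an earlier set $T_j$ than $y$, and is unchanged otherwise. Hence the value
of $F_\mu$ is a sum of positive terms, indexed by the decompositions in which $j$
strictly decreases along every chain. These correspond to the $0$--$1$ matrices
with margins $\mu$ and $\kappa$. Apply the Gale--Ryser theorem.
\end{proof}

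\section{Proof of Theorems \ref{A} and \ref{B}}

We return to the original meaning of $q,d,r$. Fix a type $\cc=(m_C)$, and a family
and an $E$-module $V$ of this type. A point $x\in\BB'$ is given by one
configuration $S_C$ for each ball. By Propositions \ref{p:mackey} and
\ref{p:proj} $a)$, if $\Psi_C$ is a polynomial of degree $m_C$ in the $u_{C,j}$,
then
\begin{equation}\label{eq:prod}
\Bigl(\prod_C\Psi_C\Bigr)(\phi_x)=\prod_C\Psi_C(S_C).
\end{equation}
Given a function from balls to partitions, we number all its parts consecutively
and use the shift $e_Ci/(n+1)!$ for the $i$-th part. The jumps over $F$ that come
from different parts then lie in, or near, different cosets of $\frac1{n!}\Z$.

\begin{dfn}\label{d:test}
Let $\bl$ satisfy $b_C|\lambda(C)|=m_C$ for all $C$. Let $x=x_\bl\in\BB'$ be a
point with configurations $S_{\lambda(C)}$. Put $H_\bl=H_x$, $\theta_\bl=\theta_x$
and
$$y_\bl=\prod_C\Bigl(q_C^{d_Cm_C^2/2}\prod_i[\lambda(C)_i]_{q_C}^{\,b_C}\Bigr),
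\qquad z_\bl=\frac{D_x\,y_\bl}{(q-1)q^{\lceil d\rceil-1}} .$$
\end{dfn}

The group $Z\cap H_x$ has index $(q-1)q^{\lceil d\rceil-1}$ in $\OO^\times$. So the
coefficient in Theorem \ref{A} is $c_\bl(\gamma)=I_\gamma(\phi_{x_\bl})/y_\bl$.

\begin{proof}[Proof of Theorem \ref{A}]
Let $\mathcal U$ be the span of the $u_\bmu$ of type $\cc$. By Proposition
\ref{p:span} it contains the component of $I_\gamma$ in $\HH_\cc$. For $\bmu$ of
type $\cc$ let $f_\bmu\in\HH_\cc$ be the linear combination of the $\phi_x$ that
represents $\bigotimes_CF_{\mu(C)}$ under \eqref{eq:prod}. By Lemma \ref{l:tri}
the matrix $(u_{\bmu'}(f_\bmu))$ is triangular with nonzero diagonal, after
transposing $\bmu$. So the $f_\bmu$ give a basis of the dual of $\mathcal U$.

Call $\bmu$ \emph{divisible} if $b_C$ divides every part of $\mu(C)$, for all $C$.
Let $\mathcal V\subset\mathcal U$ be the annihilator of the $f_\bmu$ with $\bmu$
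not divisible. Its dimension is the number of divisible $\bmu$, which is the
number of $\bl$ as in Definition \ref{d:test}.

Let $\bmu$ be not divisible, and let $\phi_x$ occur in $f_\bmu$. Then $x$ is within
$n\varepsilon$ of the point $x^0$ whose chains have all gaps equal to $d_C$. A
chain of length $l$ is invariant under translation by $d_C$ only if $b_C\mid l$,
and different chains lie in different cosets. So some configuration $S^0_C$ of
$x^0$ is not invariant under $d_C$, and the jumps of $x^0$ over $F$ are not
invariant under $d$. The first fact, with Lemma \ref{l:WQ} $c)$, $d)$ and
\eqref{eq:prod}, gives $M_\bl(\phi_x)=0$. The second, with \eqref{eq:near} and
Lemma \ref{l:jumps}, gives $I_\gamma(\phi_x)=0$. Thus $\mathcal V$ contains the
$M_\bl$ and the component of $I_\gamma$.

By Lemma \ref{l:dual} and \eqref{eq:prod},
$M_{\bl'}(\phi_{x_\bl})=\delta_{\bl\bl'}\,y_\bl$. So the $M_\bl$ form a basis of
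$\mathcal V$, and the coefficient of $M_\bl$ in $I_\gamma$ is
$I_\gamma(\phi_{x_\bl})/y_\bl=c_\bl(\gamma)$. Summing over $\cc$ gives the formula.

A part $l$ of $\lambda(C)$ contributes $n_Cb_Cl$ jumps to $x_\bl$, and these are
all the jumps in their coset of $\frac1{n!}\Z$. Since $H_\bl\subset G_{x_\bl,d}$,
the last assertion follows from Lemma \ref{l:jumps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Since $n(X)=n$, only those $\bl$ contribute that consist of one ball $C$ and one
part $l=m/b_C$. For them $M_\bl=\Phi_C(\mathbf p_l)$. We compare masses on the
circle of twists of $\delta=\St_m(\sigma_C)$.

Proper products have no mass there, and $\mathbf p_l\equiv l\,\mathbf h_l$ modulo
products. By \eqref{eq:W} and \eqref{eq:Q}, the coefficient of $u_{C,m}$ in
$Q_{C,m}$ is $(-1)^{m-1}(q_C^m-1)q_C^{-d_Cm^2}$. So $\Phi_C(\mathbf p_l)$ has mass
$$(-1)^{m-1}\,l\,q_C^{-d_Cm^2/2}=(-1)^{m-1}\,l\,q^{-dnm/2}.$$
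We have $t_\delta=n_C/e_C$ \cite[(6.2.5)]{BK1}, and $\det\gamma$ is a unit. So by
\eqref{eq:disc} the mass of $I_\gamma$ is $me_C\ov{\chi_\delta(\gamma)}$. The ratio
of the two masses is the stated coefficient.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Choose $z\in F$ with $\val(\gamma-z)$ maximal. The field $F[\gamma]$ has prime
degree, so it is unramified or totally ramified, and in both cases $\gamma-z$ is
minimal. If $\gamma$ is topologically unipotent, then $z$ is a unit and
$z^{-1}\gamma$ has the required form.

In Theorem \ref{B} we now have $n_C=n$ or $n_C=1$. The balls with $n_C=n$
contribute only cuspidal representations, and the whole cuspidal part is given by
\eqref{eq:disc}. The balls with $n_C=1$ are the twists of $C_0$, indexed by the
characters $\xi$. For them $b_C=e$ and
$\chi_{\St_n(\sigma_C)}(\gamma)=(-1)^{n-1}\xi(\det\gamma)$. By Lemma \ref{l:norm},
$u_{C,j}$ is the component of $\omega_j$ with cuspidal support in $C$. Finally, a
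trivial central character forces $\xi^n=1$.
\end{proof}

\section{The case of general elliptic classes}\label{s:general}

Now let $\gamma$ be any regular elliptic element, and put
$\nu=\frac1n\val\det\gamma$. Let $G_j^{[\nu]}$ be the set of elements of $G_j$ all
of whose eigenvalues have valuation $\nu$. It contains $\gamma$ when $j=n$. Let
$\chi_\pi^{[\nu]}$ be the restriction of $\chi_\pi$ to this set, extended by zero.
For $v\in\Z$ and a unitary discrete series $\delta$ put
$\chi_\delta^{(v)}=\int_{|z|=1}z^{-v}\chi_{\delta_z}|dz|$.

Let $\sigma$ run over unitary representatives of the cuspidal representations
modulo unramified twists. Let $n_\sigma$ be the rank of $\sigma$, and $F_\sigma$
the unramified extension of $F$ of degree $t_\sigma$. Put
$\nu_\sigma=\nu n_\sigma/t_\sigma$, and let $b_\sigma$ be its denominator.

\begin{cl}\label{c:zero}
$a)$ We have
\begin{equation}\label{eq:clozel}
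\chi^{[\nu]}_{\St_m(\sigma)}=\sum(-1)^{l-1}
q^{-\frac12\sum_{i<l}(m_i+m_{i+1})w_i}\;
\chi^{(v_1)}_{\St_{m_1}(\sigma)}\times\dots\times\chi^{(v_l)}_{\St_{m_l}(\sigma)} .
\end{equation}
The sum is over compositions $m=m_1+\dots+m_l$ and integers $v_1,\dots,v_l$ such
that $w_i:=\sum_{j\le i}(v_j-\nu n_\sigma m_j)$ is positive for $i<l$ and zero for
$i=l$.

$b)$ Consider the block in whose cuspidal support each $\sigma$ occurs $m_\sigma$
times. It has a Bushnell--Kutzko type, which gives an isomorphism $\iota$ from the
Iwahori--Hecke algebra of $\prod_\sigma GL(m_\sigma,F_\sigma)$ onto a corner of
this block of $\HH$. Under $\iota$, a product of representations
$\St_j(\sigma)|\det|^s$ corresponds to the same product with each $\sigma$
replaced by the trivial character of $F_\sigma^\times$.
\end{cl}

Part $a)$ is Clozel's formula for the compact trace \cite{Cl}, with the Jacquet
modules of $\St_m(\sigma)$ inserted. Its proof uses only Casselman's character
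formula, the Weyl integration formula and Langlands' combinatorial lemma, so by
Claim \ref{c:basic} $c)$ it applies in every characteristic. Part $b)$ is proved
in \cite[Chapters 5, 7]{BK1} and \cite{BK3}.

The sums over the $v_i$ in \eqref{eq:clozel} are absolutely convergent geometric
series. So $\chi^{[\nu]}_{\St_m(\sigma)}$ is a measure on the tempered dual with
explicit rational densities, supported on one block. It vanishes unless
$b_\sigma\mid m$, because $\chi^{(v)}_{\St_j(\sigma)}=0$ unless $t_\sigma\mid v$.
Define homomorphisms $\Phi^\nu_\sigma$ by
$$\Phi^\nu_\sigma(\mathbf e_j)=
(-1)^{j(b_\sigma-1)}\chi^{[\nu]}_{\St_{jb_\sigma}(\sigma)} .$$
Let $\bl$ now assign a partition $\lambda(\sigma)$ to each $\sigma$, with
$\sum n_\sigma b_\sigma|\lambda(\sigma)|=n$. Put
$M^\nu_\bl=\prod_\sigma\Phi^\nu_\sigma(\mathbf m_{\lambda(\sigma)})$ and
$m_\sigma=b_\sigma|\lambda(\sigma)|$.

Let $K_\sigma\subset GL(m_\sigma,F_\sigma)$ be the standard parahoric subgroup
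whose block sizes are the sequence $\lambda(\sigma)$ repeated $b_\sigma$ times. Let
$\Pi$ be the standard element that normalizes the Iwahori subgroup and has
$\val\det\Pi=1$. Then $\tau_\sigma=\Pi^{m_\sigma\nu_\sigma}$ normalizes $K_\sigma$.
Put $f_\bl=\iota\bigl(\bigotimes_\sigma\tau_\sigma\ch_{K_\sigma}\bigr)$.

\begin{thm}\label{t:general}
For every regular elliptic $\gamma\in G$ we have
$I_\gamma=\sum_\bl I_\gamma(f_\bl)\,M^\nu_\bl$.
\end{thm}

\begin{proof}
Apply Lemma \ref{l:ind} with $Y_j=G_j^{[\nu]}$ and with $\mathcal U_j$ the set of
all $\chi_\delta^{[\nu]}$. Its hypothesis is obvious. An unramified twist of
$\delta$ only multiplies $\chi_\delta^{[\nu]}$ by a scalar. So on each block
$I_\gamma$ is a combination of the $M_\bl^\nu$, and it remains to show that
$M^\nu_{\bl'}(f_\bl)=\delta_{\bl\bl'}$.

Under $\iota$, the right side of \eqref{eq:clozel} becomes the same expression for
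the trivial character of $F_\sigma^\times$ and the slope $\nu_\sigma$. So we may
assume that there is only one $\sigma$, namely the trivial character, and we drop
it from the notation. Let $1_j$ be the trivial representation of $G_j$. We have
the identity
$$\sum_j(-1)^j\chi^{[\nu]}_{\St_j}\times\chi^{[\nu]}_{1_{m-j}}=0\qquad(m>0).$$
It is the restriction of the usual identity in the Grothendieck group, whose
unramified twists cancel on $G_j^{[\nu]}\times G_{m-j}^{[\nu]}$. It shows that
$\Phi^\nu(\mathbf h_j)=\chi^{[\nu]}_{1_{jb}}$.

The measure $\tau\ch_K$ is supported on $G_m^{[\nu]}$. Its trace on
$1_{b\kappa_1}\times\dots\times1_{b\kappa_s}$ is the number of $\tau$-stable
$K$-orbits on the corresponding flag variety, since modulus characters are trivial
on elements that are compact modulo the center. The $K$-orbits correspond to the
non-negative integer matrices with row sums $(\lambda,\dots,\lambda)$ and column
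sums $b\kappa$. The element $\tau$ permutes the $b$ groups of rows in a single
cycle. So the trace is the number of matrices with margins $\lambda$ and $\kappa$.
This is the coefficient of $\mathbf m_\lambda$ in
$\mathbf h_{\kappa_1}\cdots\mathbf h_{\kappa_s}$, as required.
\end{proof}

Together with Section \ref{s:basic}, this proves Theorem \ref{D}.

Let $n$ be prime. By the first step in the proof of Corollary \ref{C}, a class of
$PGL(n,F)$ not covered by that corollary has a representative $\gamma$ of one of
the following two kinds.

\begin{prop}\label{p:prime}
Let $n$ be prime.

$a)$ If $\nu\notin\Z$, then
$I_\gamma=\sum_\delta\frac n{t_\delta}\ov{\chi_\delta(\gamma)}\,\chi_\delta^{[\nu]}$,
with $\delta$ as in \eqref{eq:disc}.

$b)$ Suppose that $\gamma\in K=GL(n,\OO)$ and that its reduction $\bar\gamma$ has
irreducible characteristic polynomial. Then the non-cuspidal part of $I_\gamma$ is
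$\sum_\sigma\ov{\sigma(\det\gamma)}\,\Phi^0_\sigma(\mathbf p_n)$, where $\sigma$
runs over the representatives of rank $1$.
\end{prop}

\begin{proof}
$a)$ The set $G_j^{[\nu]}$ is empty for $0<j<n$. So no proper products occur in
Theorem \ref{t:general}, and \eqref{eq:disc} gives the coefficients.

$b)$ Average over the $K$-conjugacy class of $\gamma$ and expand in the characters
of $K$. This shows that $I_\gamma$ vanishes on a block unless the block contains an
irreducible representation $\rho$ of $K$ with $\chi_\rho(\gamma)\ne0$. Twist such
a $\rho$ by a character of the determinant so that its level $l$ is minimal.

Suppose that $l\ge1$. Then $\gamma$ fixes one of the characters of
$(1+\varpi^lM_n(\OO))/(1+\varpi^{l+1}M_n(\OO))$ that occur in $\rho$. This
character is given by a matrix in the field $k[\bar\gamma]$, which is not scalar by
minimality. Its characteristic polynomial is therefore irreducible, and every
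irreducible representation of $G$ containing $\rho$ is cuspidal \cite{BK1}.

Suppose that $l=0$. By Green's formulas \cite{Gr}, $\rho$ is cuspidal or is a twist
of a unipotent representation. So the only non-cuspidal blocks that contribute are
the twists of the Iwahori block by the $\sigma$ of rank $1$. For these, $f_\bl$ is
$\ov{\sigma(\det)}$ times the normalized Haar measure of the parahoric subgroup of
type $\lambda(\sigma)$. The element $\gamma$ fixes only one vertex of $\BB$. Hence
$I_\gamma(f_\bl)=\ov{\sigma(\det\gamma)}$ if $\lambda(\sigma)=(n)$, and
$I_\gamma(f_\bl)=0$ otherwise. Apply Theorem \ref{t:general}.
\end{proof}

\begin{thebibliography}{MoS}

\bibitem[Ar]{Ar} J. Arthur, On the Fourier transforms of weighted orbital
integrals, J. reine angew. Math. 452 (1994), 163--217.

\bibitem[AP]{AP} A.-M. Aubert, R. Plymen, Plancherel measure for $GL(n,F)$ and
$GL(m,D)$: explicit formulas and Bernstein decomposition, J. Number Theory 112
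(2005).

\bibitem[Ba]{Ba} A. I. Badulescu, Correspondance de Jacquet--Langlands pour les
corps locaux de caract\'eristique non nulle, Ann. Sci. ENS 35 (2002).

\bibitem[BDK]{BDK} J. Bernstein, P. Deligne, D. Kazhdan, Trace Paley--Wiener
theorem for reductive $p$-adic groups, J. Analyse Math. 47 (1986).

\bibitem[BKV]{BKV} R. Bezrukavnikov, D. Kazhdan, Y. Varshavsky, On the depth $r$
Bernstein projector, Selecta Math. 22 (2016).

\bibitem[BS]{BS} P. Broussous, P. Schneider, Simple characters and coefficient
systems on the building, arXiv:1402.2501.

\bibitem[BSS]{BSS} P. Broussous, V. S\'echerre, S. Stevens, Smooth representations
of $GL_m(D)$ V: endo-classes, Doc. Math. 17 (2012).

\bibitem[BH1]{BH1} C. Bushnell, G. Henniart, Local tame lifting for $GL(N)$ I:
simple characters, Publ. Math. IH\'ES 83 (1996).

\bibitem[BH2]{BH2} C. Bushnell, G. Henniart, Higher ramification and the local
Langlands correspondence, Ann. of Math. 185 (2017).

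\bibitem[BHK]{BHK} C. Bushnell, G. Henniart, P. Kutzko, Types and explicit
Plancherel formul\ae\ for reductive $p$-adic groups, Clay Math. Proc. 13 (2011).

\bibitem[BK1]{BK1} C. Bushnell, P. Kutzko, The admissible dual of $GL(N)$ via
compact open subgroups, Ann. of Math. Studies 129, 1993.

\bibitem[BK2]{BK2} C. Bushnell, P. Kutzko, Smooth representations of reductive
$p$-adic groups: structure theory via types, Proc. London Math. Soc. 77 (1998).

\bibitem[BK3]{BK3} C. Bushnell, P. Kutzko, Semisimple types in $GL_n$, Compositio
Math. 119 (1999).

\bibitem[Cl]{Cl} L. Clozel, The fundamental lemma for stable base change, Duke
Math. J. 61 (1990).

\bibitem[Da]{Da} J.-F. Dat, Finitude pour les repr\'esentations lisses de groupes
$p$-adiques, J. Inst. Math. Jussieu 8 (2009).

\bibitem[De]{De} S. DeBacker, Homogeneity results for invariant distributions of a
reductive $p$-adic group, Ann. Sci. ENS 35 (2002).

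\bibitem[DKV]{DKV} P. Deligne, D. Kazhdan, M.-F. Vign\'eras, Repr\'esentations des
alg\`ebres centrales simples $p$-adiques, in: Repr\'esentations des groupes
r\'eductifs sur un corps local, Hermann, 1984.

\bibitem[Do]{Do} A. Dotto, The inertial Jacquet--Langlands correspondence,
J. reine angew. Math. 784 (2022).

\bibitem[Gr]{Gr} J. A. Green, The characters of the finite general linear groups,
Trans. Amer. Math. Soc. 80 (1955).

\bibitem[HS]{HS} R. Herb, P. Sally, The Plancherel formula, the Plancherel theorem,
and the Fourier transform of orbital integrals, arXiv:1101.3753.

\bibitem[Ho]{Ho} R. Howe, The Fourier transform and germs of characters (case of
$GL_n$ over a $p$-adic field), Math. Ann. 208 (1974).

\bibitem[K1]{K1} D. Kazhdan, A spectral decomposition of orbital integrals for
$PGL(2,F)$, with an appendix by S. DeBacker, arXiv:1701.04999.

\bibitem[K2]{K2} D. Kazhdan, Cuspidal geometry of $p$-adic groups, J. Analyse
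Math. 47 (1986).

\bibitem[K3]{K3} D. Kazhdan, Representations of groups over close local fields,
J. Analyse Math. 47 (1986).

\bibitem[KM]{KM} J.-L. Kim, F. Murnaghan, Character expansions and unrefined
minimal $K$-types, Amer. J. Math. 125 (2003).

\bibitem[KSV]{KSV} Y. Kim, L. Spice, S. Varma, The Bernstein projector determined
by a weak associate class of good cosets, arXiv:2007.02396.

\bibitem[KT]{KT} O. Kivinen, C.-C. Tsai, Shalika germs for tamely ramified
elements in $GL_n$, arXiv:2209.02509.

\bibitem[Le]{Le} B. Lemaire, Int\'egrabilit\'e locale des
caract\`eres-distributions de $GL_N(F)$ o\`u $F$ est un corps local
non-archim\'edien de caract\'eristique quelconque, Compositio Math. 100 (1996).

\bibitem[MS]{MS} R. Meyer, M. Solleveld, Resolutions for representations of
reductive $p$-adic groups via their buildings, J. reine angew. Math. 647 (2010).

\bibitem[MoS]{MoS} A. Moy, G. Savin, Euler--Poincar\'e formulae for positive depth
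Bernstein projectors, arXiv:2006.14648.

\bibitem[SS]{SS} P. Sally, J. Shalika, The Fourier transform of orbital integrals
on $SL_2$ over a $p$-adic field, Lecture Notes in Math. 1041, 1984.

\bibitem[Se]{Se} V. S\'echerre, Repr\'esentations lisses de $GL(m,D)$ I:
caract\`eres simples, Bull. Soc. Math. France 132 (2004).

\bibitem[Sk]{Sk} D. Skodlerack, Semisimple characters for inner forms I:
$GL_m(D)$, arXiv:1703.04904.

\bibitem[St]{St} S. Stevens, Semisimple characters for $p$-adic classical groups,
Duke Math. J. 127 (2005).

\bibitem[W1]{W1} J.-L. Waldspurger, Sur les germes de Shalika pour les groupes
lin\'eaires, Math. Ann. 284 (1989).

\bibitem[W2]{W2} J.-L. Waldspurger, La formule de Plancherel pour les groupes
$p$-adiques (d'apr\`es Harish-Chandra), J. Inst. Math. Jussieu 2 (2003).

\end{thebibliography}

\end{document}
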